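\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\K}{K\"ahler}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\s}{\mathbf{s}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\title[Constant scalar curvature metrics on blow ups]{A short construction of constant scalar curvature \K\ metrics on blow ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arezzo and Pacard on blowing up a constant scalar curvature \K\ manifold which has holomorphic vector fields. The linear analysis is reduced to Hardy's inequality, and the obstruction is read off from the Futaki invariant of the original manifold. We also show that $d+1$ points suffice, $d$ being the dimension of the space of Hamiltonian Killing fields.
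\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega_M)$ be a compact connected \K\ manifold of complex dimension $n\geq 2$ whose scalar curvature is a constant $s_M$. Let $\tilde M$ be its blow up at distinct points $p_1,\dots,p_m$, with exceptional divisors $E_1,\dots,E_m$. We are concerned with the existence of constant scalar curvature \K\ forms on $\tilde M$.

The answer depends on the space $\HH$ of real functions on $M$ whose gradient has holomorphic $(1,0)$ part. This is the kernel of the operator called $\mathbb L_M$ in \cite{AP2}, and we write $\dim\HH=d+1$. When $d=0$, Arezzo and Pacard \cite{AP1} showed that any points can be blown up. For general $d$, they proved the following statement for all $m$ beyond some threshold $m_0\geq d+1$ \cite[Theorem 1.3]{AP2}, and expected that $m_0=d+1$ \cite[Remark 1.2]{AP2}.

\begin{teor}\label{main}
For every $m\geq d+1$ there is a nonempty open set $U\subset M^m$ of $m$-tuples of distinct points such that $\tilde M$ carries \K\ forms of constant scalar curvature whenever $(p_1,\dots,p_m)\in U$.
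\end{teor}

To describe $U$, take a basis $\xi_0,\dots,\xi_d$ of $\HH$ which is orthonormal in $L^2(M,\omega_M^n)$, with $\xi_0$ constant, and form the $d\times m$ matrix
\[
\MM:=\big(\xi_k(p_\ell)\big)_{1\leq k\leq d,\ 1\leq \ell\leq m}.
\]
The two conditions of \cite{AP2} are
\begin{equation}\label{cond}
\operatorname{Rank}\MM=d\qquad\text{and}\qquad \MM\,a^0=0\ \text{ for some }a^0\in(0,\infty)^m .
\end{equation}
The theorem follows from the next two results. We denote by $N$ the blow up of $\C^n$ at the origin and by $\eta$ the Burns--Simanca form on it, and we set $M^*:=M-\{p_1,\dots,p_m\}$ and $\kappa:=n(n-1)(2\pi)^n$.

\begin{prop}\label{glue}
Assume \eqref{cond}. For every small $\e>0$ there is a constant scalar curvature \K\ form $\tilde\omega_\e$ on $\tilde M$ in the class $[\omega_M]-2\pi\sum_\ell t_\ell^2\,[E_\ell]$, where $t_\ell^{2n-2}=\e^{2n-2}(a^0_\ell+o(1))$. As $\e\to0$:
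\begin{itemize}
\item[(i)] $\tilde\omega_\e\to\omega_M$ smoothly on compact subsets of $M^*$;
\item[(ii)] in normal coordinates at $p_\ell$, the pull back of $t_\ell^{-2}\tilde\omega_\e$ by $z\mapsto t_\ell z$ converges to $\eta$ smoothly on compact subsets of $N$;
\item[(iii)] the scalar curvature of $\tilde\omega_\e$ is $s_M-\kappa\,\xi_0^2\,\e^{2n-2}\big(\sum_\ell a_\ell^0+o(1)\big)$. In particular it has the sign of $s_M$ if $s_M\neq0$.
\end{itemize}
\end{prop}

\begin{lemma}\label{points}
For every $m\geq d+1$, the $m$-tuples of distinct points satisfying \eqref{cond} form a nonempty open subset of $M^m$.
\end{lemma}

Proposition \ref{glue} is \cite[Proposition 1.1]{AP2}, together with the convergence statements made there. The bound in Lemma \ref{points} is sharp, since \eqref{cond} forces $m\geq d+1$.

\medskip

Several proofs of Proposition \ref{glue} and of its generalizations are known. Those of \cite{AP2,APS} solve boundary value problems on pieces of $M$ and $N$ and match the Cauchy data. Sz\'ekelyhidi \cite{Sz1} solves the equation on $\tilde M$ up to a finite dimensional error, which he removes by a degree argument. We follow this scheme. It has two substantial steps.

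The first is a uniform estimate for the linearized operator. It is usually obtained either from weighted Fredholm theory on $M^*$ and $N$ \cite{Sz1}, or from a rescaling argument and an analysis of the kernel on each limit space \cite{BR,Sz2,SS,MY}. Here we use that the operator is the square of $\db$ applied to the gradient. On $N$, the operator $\db$ on vector fields satisfies a Hardy inequality, which is invariant under dilations and depends on the metric only up to uniform equivalence. Widman's hole filling \cite{Wi} then gives the required estimate. The inequality can be seen as a quantitative form of the Hartogs argument which \cite{AP2} takes from \cite{KS}.

The second step is to find the leading term of the error. In \cite{AP2,APS,Sz1} this is done by building a Green's function of the linearized operator into the approximate solution. Dervan and Sektnan \cite{DS} work instead with moment maps on the family of all blow ups. Here we cut the exceptional divisors out of the solution and fill in the holes with balls. This gives a metric on $M$ in the class $[\omega_M]$, and the vanishing of its Futaki invariant is exactly the formula we need. The link between the second condition in \eqref{cond} and Futaki invariants is well known \cite{St,LiS,ADM}. In those papers the invariant is computed on the blown up space, for vector fields which lift to it. On $M$ no lifting is needed.

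As a result, the crudest approximate solution suffices, and all dimensions are treated together. We use no Green's function, no indicial roots and no Fredholm theory on noncompact spaces. Apart from standard elliptic theory and the fixed point theorems of Banach and Brouwer, we quote only the two classical facts in \S 3. We do not recover the finer stability results of \cite{Sz1,DS}. There is also a variational approach to blow ups \cite{BJT}, but it requires the points to be fixed by a maximal torus, and so does not give Theorem \ref{main} when $d>0$.

\section{Approximate solutions and weighted spaces}

For $\omega=ig_{j\bar k}dz_j\wedge d\bar z_k$, the scalar curvature is $\s(\omega)=-g^{j\bar k}\del_j\del_{\bar k}\log\det g$ and the volume form is $\omega^n$. We set $\omega_0:=\ddb|z|^2$. Pull backs by blow down maps are omitted from the notation, so that $z_k$ and $\omega_0$ are smooth on $N$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

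\subsection{The model}
We recall the metric of Burns and Simanca \cite{LB,Si}, and compute the total scalar curvature created when it is filled in by a ball.

\begin{lemma}\label{model}
There is a scalar flat \K\ form $\eta$ on $N$ which equals $\omega_0+\ddb\psi$ away from the exceptional divisor, where $\psi$ depends only on $|z|$, $\psi-\log|z|^2$ is smooth on $N$, and
\[
\nabla^k\psi=O(|z|^{4-2n-k})\quad\text{as }|z|\to\infty,\qquad k\geq1 .
\]
For large $R$, the form $\eta^\flat:=\omega_0+\ddb\big[(1-\chi(|z|/R))(\psi-\psi(R))\big]$ is \K\ on $\C^n$, and
\begin{equation}\label{mass}
\int_{|z|\leq2R}\s(\eta^\flat)\,(\eta^\flat)^n=\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\log|z|^2$, $\theta=\ddb F(\tau)$ and $\mu=F'$. The form $\theta$ is \K\ where $\mu,\mu'>0$. Its determinant is $e^{-n\tau}\mu^{n-1}\mu'$, and the Laplacian of a function $G(\tau)$ is $(\mu^{n-1}G')'/(\mu^{n-1}\mu')$. Hence
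\begin{equation}\label{flux}
\s(\theta)\,\theta^n=e^{-n\tau}\,\Psi'\,\omega_0^n,\qquad \Psi:=n\mu^{n-1}-(\mu^{n-1}\mu')'/\mu' .
\end{equation}
For $\omega_0$ we have $\Psi=0$. Define $\eta$ by a solution $\mu>1$ of
\[
\mu^{n-1}\mu'=\mu^n-(n-1)\mu+n-2 .
\]
Then $\Psi=n-1$, so $\eta$ is scalar flat. The right hand side is positive for $\mu>1$, and has a zero with slope $1$ at $\mu=1$. Thus $\mu$ exists for all $\tau$, and $F-\tau$ is a smooth function of $|z|^2$ with positive derivative at $0$. It follows that $\eta$ extends to a \K\ form on $N$.

At infinity $(\log\mu)'=1+O(\mu^{1-n})$, so after translating $\tau$ we have $\mu=e^\tau+O(e^{(2-n)\tau})$. The function $\psi:=F-e^\tau$ then satisfies $\psi'=O(e^{(2-n)\tau})$, and the equation gives the same bound for its higher derivatives in $\tau$. This is the stated decay.

In particular $\eta^\flat-\omega_0=O(R^{2-2n})$, so $\eta^\flat$ is positive for large $R$. It equals $\omega_0$ for $|z|\leq R$ and $\eta$ for $|z|\geq 2R$. Since $\int_{|z|\leq r}\omega_0^n=(2\pi)^nr^{2n}$, integrating \eqref{flux} gives $n(2\pi)^n$ times the jump $n-1$ of $\Psi$.
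\end{proof}

We write $\eta_t:=\omega_0+t^2\,\ddb\,[\psi(z/t)]$ for the dilates of $\eta$.

\subsection{The approximate solutions}
After multiplying $\omega_M$ by a large constant, we can take disjoint coordinate balls $\{|z|<3\}$ centred at the points $p_\ell$ in which $\omega_M-\omega_0=O(|z|^2)$. Fix a compact set $A\subset(0,\infty)^m$. For $a\in A$ and small $\e>0$, put $t_\ell:=\e\,a_\ell^{1/(2n-2)}$ and
\[
\omega_a:=\omega_M+\ddb\varphi_a,\qquad \varphi_a:=t_\ell^2\,\chi(|z|)\big(\psi(z/t_\ell)-\psi(1/t_\ell)\big)\ \text{ near }p_\ell,
\]
with $\varphi_a=0$ elsewhere. From now on, constants $c$, $c_k$ and the symbols $O$, $o$ are uniform in $a\in A$ and in small $\e$. We have
\begin{align}
\omega_a&=\eta_{t_\ell}+(\omega_M-\omega_0)&&\text{for }|z|\leq1,\label{inner}\\
|\nabla^k\varphi_a|&\leq c_k\,\e^{2n-2}|z|^{4-2n-k}&&\text{for }|z|\geq\e/2,\ k\geq1 .\label{outer}
\end{align}
By \eqref{inner}, $\omega_a$ extends to a smooth form on $\tilde M$ depending smoothly on $a$. By the Poincar\'e--Lelong formula, its class is $[\omega_M]-2\pi\sum t_\ell^2[E_\ell]$.

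Define $\rho:=\max\{\e,|z|\}$ on the sets $\{|z|\leq1\}\subset\tilde M$, and $\rho:=1$ elsewhere. Let $B_r\subset\C^n$ be the ball of radius $r$. To each $x\in\tilde M$ we attach a holomorphic chart $\Phi_x:B_2\to\tilde M$, centred at $x$ and of size $\rho(x)$, as follows.
\begin{itemize}
\item If $\e<|z(x)|\leq1$, then $\Phi_x(\zeta)=z(x)+c_0\,\rho(x)\,\zeta$.
\item If $|z(x)|\leq\e$, we take a ball of radius $2c_0$ about $x/\e$ in one of finitely many fixed coordinate systems on $N$, and dilate it by $\e$.
\item Otherwise we take a ball of radius $2c_0$ about $x$ in one of finitely many fixed coordinate systems on $M$.
\end{itemize}
The constant $c_0$ is so small that, on the image of $\Phi_x$, the function $\rho$ stays within $\rho(x)/2$ of its value at $x$, and so does $|z|$ in the first two cases. Finally set
\[
r_\e:=\e^{n/(n+2)},\qquad \lambda:=\min\{\rho^2,(\e/\rho)^n\}\leq r_\e^2 .
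\]

\begin{lemma}\label{approx}
For small $\e$, the form $\omega_a$ is \K, and is uniformly equivalent to $\eta_\e$ on each set $\{|z|\leq1\}$. The forms $\hat\omega_x:=\rho(x)^{-2}\Phi_x^*\omega_a$ are uniformly equivalent to $\omega_0$ and bounded in every $C^k$, and
\[
\|(\s(\omega_a)-s_M)\circ\Phi_x\|_{C^k}\leq c_k\,\rho(x)^{-2}\lambda(x).
\]
\end{lemma}

\begin{proof}
The forms $\rho(x)^{-2}\Phi_x^*\eta_{t}$, for $|z(x)|\leq1$ and $t$ comparable to $\e$, and $\rho(x)^{-2}\Phi_x^*\omega_M$, for $\rho(x)>\e$, are uniformly equivalent to $\omega_0$ and bounded in every $C^k$. If $\rho(x)\leq r_\e$, then by \eqref{inner} $\hat\omega_x$ differs from the first of these, with $t=t_\ell$, by $O(\rho(x)^2)$. If $\rho(x)>r_\e$, then by \eqref{outer} it differs from the second by $O((\e/\rho(x))^{2n-2})$. In both cases the difference is $O(\lambda(x))$ in every $C^k$. All the claims follow, because $\s(\omega_M)=s_M$, $\s(\eta_t)=0$, and $\rho^{-2}\lambda=1$ in the first case.
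\end{proof}

\subsection{The norms}
Fix $\alpha\in(0,1)$. Let $\delta:=2-n+\sigma$, where $\sigma\in(0,1/2)$ will be chosen in \S4.2. Until then, constants which may depend on $\sigma$ are written $c_\sigma$. We denote by $\X$ and $\Y$ the spaces $C^{4,\alpha}(\tilde M)$ and $C^{0,\alpha}(\tilde M)$ of real functions, with the norms
\begin{align*}
\|u\|_\X&:=\sup_{\{\rho=1\}}|u|+\sup_x\,\rho(x)^{-\delta}\,\|u\circ\Phi_x-u(x)\|_{C^{4,\alpha}(B_1)},\\
\|f\|_\Y&:=\sup_x\,\rho(x)^{4-\delta}\,\|f\circ\Phi_x\|_{C^{0,\alpha}(B_1)} .
\end{align*}
These do not depend on $a$. Replacing $B_1$ by $B_{1/2}$ gives uniformly equivalent norms, as one sees by covering each chart with boundedly many smaller ones. Lemma \ref{approx} yields
\begin{equation}\label{error}
\|\s(\omega_a)-s_M\|_\Y\leq c\,\sup\rho^{\,n-\sigma}\lambda\leq c\,\e^{n-\sigma}\,(\e/r_\e)^\sigma .
\end{equation}

We have $|du|\leq c\,\rho^{1-n+\sigma}\|u\|_\X$. Suppose that $x,y$ lie near the same divisor, with $|z(x)|\leq|z(y)|=r$ and $\e\leq r\leq1$. Integrating along a ray and then along the sphere $|z|=r$, we get
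\begin{equation}\label{osc}
|u(x)-u(y)|\leq c_\sigma\,r^\sigma\rho(x)^{2-n}\,\|u\|_\X .
\end{equation}
In particular $|u|\leq c_\sigma\,\rho^{2-n}\|u\|_\X$ everywhere.

\section{The structure of the equation}

Given a \K\ form $\omega$ on a compact manifold and a real function $u$, let
\[
\del^\#u:=g^{j\bar k}u_{\bar k}\,\del_j,\qquad D u:=\db\,\del^\#u,\qquad L_\omega u:=\operatorname{Re}D^*Du .
\]
The operator $L_\omega$ is elliptic of order four and self adjoint, and
\begin{equation}\label{energy}
\int u\,L_\omega u\ \omega^n=\int|Du|^2\,\omega^n .
\end{equation}
Thus $\HH=\operatorname{Ker}L_{\omega_M}$. We need two classical facts, both of which can be found in \cite[Chapter 4]{Sz2}. The first is the variation formula \cite{LS}
\begin{equation}\label{lin}
\frac{d}{dt}\Big|_{t=0}\s(\omega+t\,\ddb u)=-L_\omega u+\operatorname{Re}\big(g^{j\bar k}\,\s(\omega)_j\,u_{\bar k}\big).
\end{equation}
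The second is that the Futaki invariant depends only on the \K\ class. Since it vanishes for $\omega_M$, this reads as follows.

\begin{teor}[\cite{Fu,Ca}]\label{futaki}
Let $\xi\in\HH$, and let $V=\del^\#\xi$ be computed with $\omega_M$. For every \K\ form $\omega=\omega_M+\ddb\varphi$ on $M$,
\[
\int_M\big(\xi+V(\varphi)\big)\big(\s(\omega)-s_M\big)\,\omega^n=0 .
\]
\end{teor}

We write $L:=L_{\omega_a}$, and define $Q$ by
\[
\s(\omega_a+\ddb u)=\s(\omega_a)-Lu+Q(u).
\]

\begin{lemma}\label{nonlin}
Let $\gamma$ be smaller than a suitable uniform constant, and suppose that $\|u\|_\X,\|v\|_\X\leq\gamma\,\e^{n-\sigma}$. Then $\omega_a+\ddb u$ is positive and
\[
\|Q(u)-Q(v)\|_\Y\leq c\,(\gamma+r_\e^2)\,\|u-v\|_\X .
\]
\end{lemma}

\begin{proof}
Put $\hat u:=\rho(x)^{-2}(u\circ\Phi_x-u(x))$, and define $\hat v$ likewise. Then
\begin{equation}\label{hat}
\|\hat u\|_{C^{4,\alpha}(B_1)}\leq\rho(x)^{\delta-2}\|u\|_\X\leq\gamma\,(\e/\rho(x))^{n-\sigma}\leq\gamma ,
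\end{equation}
which gives positivity. In the chart, $\s(\omega_a+\ddb u)=\rho(x)^{-2}\,\s(\hat\omega_x+\ddb\hat u)$. So $\rho(x)^2Q(u)$ is the sum of two terms. One is the last term of \eqref{lin} for $\hat\omega_x$ and $\hat u$, whose coefficients are $O(\lambda(x))$ in $C^1$ by Lemma \ref{approx}. The other is the quadratic Taylor remainder of $\s$, which is a smooth function of the $2$-jet of the metric. Hence
\[
\rho(x)^2\,\|(Q(u)-Q(v))\circ\Phi_x\|_{C^{0,\alpha}(B_1)}\leq c\,(r_\e^2+\gamma)\,\|\hat u-\hat v\|_{C^{4,\alpha}(B_1)} .
\]
Now multiply by $\rho(x)^{2-\delta}$.
\end{proof}

\section{Mapping properties of the linearized operator}

\subsection{Analysis on $N$}

\begin{lemma}\label{hardy}
Every compactly supported $C^2$ vector field $V$ of type $(1,0)$ on $N$ satisfies
\[
\int_N\frac{|V|^2}{\max\{1,|z|^2\}}\ \eta^n\leq c\int_N|\db V|^2\,\eta^n .
\]
\end{lemma}

\begin{proof}
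Consider the function $f=V(z_k)$ on $N$. Hardy's inequality on each ray reads
\[
\int_0^\infty|f|^2\,r^{2n-3}\,dr\leq\frac1{(n-1)^2}\int_0^\infty|\del_rf|^2\,r^{2n-1}\,dr .
\]
Together with Stokes' theorem on $N$, it gives
\[
\int\frac{|f|^2}{|z|^2}\,\omega_0^n\leq c\int\big(i\del f\wedge\db\bar f+i\del\bar f\wedge\db f\big)\wedge\omega_0^{n-1}=2c\int i\del\bar f\wedge\db f\wedge\omega_0^{n-1}.
\]
Now $\db f=dz_k(\db V)$ and $\omega_0\leq c\,\eta$, so the last integral is at most $c\int|\db V|^2\eta^n$. As $\eta$ and $\omega_0$ are equivalent on $\{|z|\geq1\}$, summing over $k$ gives the required bound over that region.

It follows that $W:=\chi(|z|)V$ satisfies $\|\db W\|_{L^2}\leq c\,\|\db V\|_{L^2}$. Take coordinates $(w,w')\in\C\times\C^{n-1}$ on $N$ with $z=w\,(1,w')$, and restrict to $|w'_j|\leq1$. On each line $w'=\text{const}$, each component $h$ of $W$ is supported in $|w|\leq2$. By the Poincar\'e inequality and an integration by parts,
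\[
\int_\C|h|^2\leq c\int_\C|\nabla_wh|^2=4c\int_\C|\del_{\bar w}h|^2 .
\]
Integrate over $w'$. The $n$ regions obtained by permuting the coordinates $z_k$ cover $N$, so $\|W\|_{L^2}\leq c\,\|\db W\|_{L^2}$. This gives the bound over $\{|z|\leq1\}$.
\end{proof}

In the rest of this section, norms and integrals on $\tilde M$ refer to $\omega_a$. Let $v\in\X$ be supported in one of the sets $\{|z|\leq1\}$. After a dilation, Lemma \ref{hardy} holds for $\eta_\e$ with weight $\rho^{-2}$ and the same constant. Since $\db$ does not involve the metric, we may replace $\eta_\e$ by the equivalent form $\omega_a$. Taking $V=\del^\#v$ and using \eqref{energy}, we obtain
\begin{equation}\label{coercive}
\int\rho^{-2}|dv|^2\leq c\int v\,Lv .
\end{equation}

\subsection{Analysis near the exceptional divisors}
Let $K:=\{\rho\geq1/8\}$. For small $\e$, this is a fixed compact subset of $M^*$.

\begin{prop}\label{apriori}
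There is $\sigma\in(0,1/2)$ such that, for all small $\e$ and all $u\in\X$,
\[
\|u\|_\X\leq c_\sigma\big(\|Lu\|_\Y+\|u\|_{C^1(K)}\big).
\]
\end{prop}

\begin{proof}
Put $f:=Lu$ and $T:=\|f\|_\Y^2+\|u\|_\X\|f\|_\Y+\|u\|^2_{C^1(K)}$. It suffices to prove that $\|u\|_\X^2\leq c_\sigma T$. In each chart, $\rho(x)^4L=L_{\hat\omega_x}$ is uniformly elliptic, has uniformly smooth coefficients and annihilates constants. So the interior Schauder estimate and the Poincar\'e inequality give
\begin{equation}\label{schauder}
\|u\circ\Phi_x-u(x)\|^2_{C^{4,\alpha}(B_{1/2})}\leq c\,\rho(x)^{4-2n}\Big(\rho(x)^{2\sigma}\|f\|_\Y^2+\int_{\Phi_x(B_1)}\rho^{-2}|du|^2\Big).
\end{equation}
Working near one divisor $E_\ell$, we define
\[
e(r):=\int_{|z|\leq r}\rho^{-2}|du|^2 .
\]
We claim that $e(r)\leq c_\sigma r^{2\sigma}T$ for $\e\leq r\leq1$.

Let $\e\leq r\leq1/4$. Pick $y$ with $|z(y)|=r$, and apply \eqref{coercive} to
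\[
v:=\chi(|z|/r)\,(u-u(y)).
\]
On $\{|z|\leq r\}$ we have $Lv=f$. By \eqref{osc}, this region contributes to $\int v\,Lv$ at most
\[
c_\sigma\,r^\sigma\,\|u\|_\X\|f\|_\Y\int_{|z|\leq r}\rho^{\sigma-2n}\leq c_\sigma\,r^{2\sigma}T .
\]
The annulus $\{r\leq|z|\leq2r\}$ is connected. It is covered by boundedly many sets $\Phi_x(B_{1/2})$ centred in it, and the corresponding charts lie in $\{r/2<|z|<4r\}$. Hence \eqref{schauder} shows that, on the annulus,
\[
\big(|v|+r^4|Lv|\big)^2\leq c\,r^{4-2n}\big(r^{2\sigma}T+e(4r)-e(r/2)\big).
\]
The volume of the annulus is $O(r^{2n})$. Adding the two contributions, we find
\begin{equation}\label{hole}
e(r)\leq c_*\big(e(4r)-e(r/2)\big)+c_\sigma\,r^{2\sigma}T,
\end{equation}
where $c_*$ \emph{does not depend on} $\sigma$.

Since $e(1)-e(1/8)\leq c\,T$, the case $r=1/4$ gives $e(1)\leq c_\sigma T$. Next, use $e(r/2)\leq e(r)$ in \eqref{hole}, add $c_*\,e(r/2)$ to both sides, and replace $r$ by $2r$. This gives
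\[
e(r)\leq\frac{c_*}{1+c_*}\,e(8r)+c_\sigma\,r^{2\sigma}T\qquad\text{for }\e/2\leq r\leq1/8 .
\]
We now fix $\sigma$ so small that $\vartheta:=8^{2\sigma}c_*/(1+c_*)<1$. The finite number $J:=\sup_{\e/2\leq r\leq1}r^{-2\sigma}e(r)$ then satisfies $J\leq\vartheta J+c_\sigma T$, which proves the claim.

The image of $\Phi_x$ lies in $\{|z|\leq2\rho(x)\}$ if $\rho(x)\leq1/2$, and in $K$ otherwise. In both cases the integral in \eqref{schauder} is at most $c_\sigma\,\rho(x)^{2\sigma}T$. Since $4-2n+2\sigma=2\delta$, we conclude that $\|u\|_\X^2\leq c_\sigma T$.
\end{proof}

From now on $\sigma$ is fixed, and constants may depend on it.

\subsection{Analysis on $\tilde M$}
Let
\[
\Pi u:=\sum_{k=0}^d\xi_k\int_{M^*}u\,\xi_k\,\omega_M^n
\]
be the orthogonal projection onto $\HH$, regarded as a function on $\tilde M$. Clearly $\|\Pi u\|_\Y\leq c\,\|u\|_{L^1(M)}$.

\begin{prop}\label{inverse}
For small $\e$, the operator $L+\Pi:\X\to\Y$ is invertible, and its inverse is uniformly bounded.
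\end{prop}

\begin{proof}
The operator has index $0$, being a finite rank perturbation of a self adjoint elliptic operator on a compact manifold. So it suffices to prove that $\|u\|_\X\leq c\,\|(L+\Pi)u\|_\Y$. If this fails, there are $\e_i\to0$, $a^{(i)}\in A$ and $u_i$ with $\|u_i\|_\X=1$ and $\|(L+\Pi)u_i\|_\Y\to0$.

A subsequence converges to some $u$ in $C^4_{loc}(M^*)$, and also in $L^1(M)$ because $|u_i|\leq c\,\rho^{2-n}$. By \eqref{outer}, the limit solves $L_{\omega_M}u+\Pi u=0$ on $M^*$. Near each $p_\ell$ it satisfies $u=O(|z|^{2-n})$ and $\nabla^ku=O(|z|^{\delta-k})$ for $1\leq k\leq4$. When we integrate by parts against a smooth function, the boundary terms on $|z|=r$ are therefore $O(r^{n-2+\sigma})$ and tend to $0$. So the equation holds on $M$ in the sense of distributions, and $u$ is smooth.

Pairing the equation with $u$ gives $Du=0$ and $\Pi u=0$, that is, $u=0$. But then $\|u_i\|_{C^1(K)}$, $\|\Pi u_i\|_\Y$ and $\|Lu_i\|_\Y$ all tend to $0$, contradicting Proposition \ref{apriori}.
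\end{proof}

\subsection{Perturbation of $\omega_a$}

\begin{prop}\label{solve}
For small $\e$ and all $a\in A$, there is a smooth function $u_a\in\X$, depending continuously on $a$, such that $\|u_a\|_\X=o(\e^{n-\sigma})$ and $\tilde\omega_a:=\omega_a+\ddb u_a$ is a \K\ form with
\[
\s(\tilde\omega_a)=s_M+\Pi u_a .
\]
\end{prop}

\begin{proof}
The equation is equivalent to
\[
u=(L+\Pi)^{-1}\big(\s(\omega_a)-s_M+Q(u)\big).
\]
Let $\gamma:=c_1(\e/r_\e)^\sigma$, which tends to $0$ with $\e$. Take $c_1$ large and then $\e$ small. By \eqref{error}, Lemma \ref{nonlin} and Proposition \ref{inverse}, the right hand side maps the closed ball of radius $\gamma\,\e^{n-\sigma}$ in $\X$ to itself, with Lipschitz constant at most $1/2$. For fixed $\e$, this map depends continuously on $a$, hence so does its fixed point. The fixed point is smooth by elliptic regularity.
\end{proof}

\section{Filling in the blown up points}

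It remains to choose $a$ so that $\Pi u_a$ is constant. Write $\Pi u_a=\sum_k h_k(a)\,\xi_k$.

\begin{prop}\label{obstruction}
For $k=0,\dots,d$, and uniformly in $a\in A$,
\[
h_k(a)=-\kappa\,\e^{2n-2}\Big(\sum_{\ell=1}^m a_\ell\,\xi_k(p_\ell)+o(1)\Big).
\]
\end{prop}

\begin{proof}
On $M^*$ we have $\tilde\omega_a=\omega_M+\ddb\varphi$ with $\varphi:=\varphi_a+u_a$. Fix $R$ as in Lemma \ref{model}, and so large that $Rt_\ell\geq\e$. Let $\Omega_\ell:=\{|z|\leq2Rt_\ell\}\subset M$ be the ball about $p_\ell$, and let $b_\ell$ be a value taken by $\varphi$ on the sphere $|z|=Rt_\ell$. Define a smooth function on $M$ by
\[
\varphi^\flat:=b_\ell+\big(1-\chi(|z|/Rt_\ell)\big)(\varphi-b_\ell)\quad\text{on }\Omega_\ell,\qquad\varphi^\flat:=\varphi\quad\text{elsewhere},
\]
and set $\omega^\flat:=\omega_M+\ddb\varphi^\flat$.

In $\Omega_\ell$ we use the coordinate $\zeta=z/t_\ell$. By \eqref{hat}, with $\gamma\to0$, the function $t_\ell^{-2}(\varphi-b_\ell)$ converges to $\psi(\zeta)-\psi(R)$ in $C^4$ on $\{R\leq|\zeta|\leq2R\}$. Also $t_\ell^{-2}\omega_M\to\omega_0$. Hence
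\begin{equation}\label{plug}
t_\ell^{-2}\,\omega^\flat\to\eta^\flat\quad\text{in }C^2(\{|\zeta|\leq2R\}),\qquad |d\varphi^\flat|\leq c\,\e\quad\text{on }\Omega_\ell .
\end{equation}
Outside the balls $\Omega_\ell$ we have $\omega^\flat=\tilde\omega_a$, and \eqref{outer} and \eqref{hat} give
\begin{equation}\label{outside}
|\omega^\flat-\omega_M|\leq c\,\e/\rho,\qquad|d\varphi^\flat|\leq c\,\e .
\end{equation}
So $\omega^\flat$ is a \K\ form on $M$. Theorem \ref{futaki}, applied to $\xi_k$, now gives
\[
\int_M\big(\xi_k+O(\e)\big)\big(\s(\omega^\flat)-s_M\big)(\omega^\flat)^n=0 .
\]
By \eqref{plug} and \eqref{mass}, the integral over $\Omega_\ell$ equals $t_\ell^{2n-2}\big(\kappa\,\xi_k(p_\ell)+o(1)\big)$. Outside the balls, $\s(\omega^\flat)-s_M=\sum_jh_j\xi_j$. By \eqref{outside} and orthonormality, the integral over that region equals $h_k+O(\e|h|)$, where $|h|=\max_j|h_j|$. Therefore
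\[
h_k+O(\e|h|)=-\kappa\,\e^{2n-2}\Big(\sum_\ell a_\ell\,\xi_k(p_\ell)+o(1)\Big),\qquad k=0,\dots,d .
\]
These equations imply $|h|=O(\e^{2n-2})$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
By \eqref{cond}, $\MM$ has a right inverse $\mathfrak N$. Choose a closed ball $\mathcal B\subset\R^d$ about $0$ so small that $A:=a^0+\mathfrak N\mathcal B$ lies in $(0,\infty)^m$. The continuous map
\[
G_\e(b):=-\kappa^{-1}\e^{2-2n}\,(h_1,\dots,h_d)(a^0+\mathfrak Nb),\qquad b\in\mathcal B,
\]
satisfies $G_\e(b)=b+o(1)$ uniformly, by Proposition \ref{obstruction}. For small $\e$, Brouwer's theorem applied to $b\mapsto b-G_\e(b)$ gives a zero $b_\e=o(1)$ of $G_\e$. Let $a:=a^0+\mathfrak Nb_\e$, or simply $a:=a^0$ if $d=0$. Then $\tilde\omega_\e:=\tilde\omega_a$ lies in the stated class and has constant scalar curvature $s_M+h_0\xi_0$. The case $k=0$ of Proposition \ref{obstruction} gives (iii).

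By \eqref{inner} and \eqref{outer}, statements (i) and (ii) hold for $\omega_a$. By \eqref{hat}, they hold for $\tilde\omega_\e$ with local potentials converging in $C^{4,\alpha}$. The scalar curvatures are constant and bounded, so interior elliptic estimates improve this to smooth convergence.
\end{proof}

\section{Fulfilling the constraints}

We now prove Lemma \ref{points}, which completes the proof of Theorem \ref{main}. We may assume that $d\geq1$. Let $\xi:=(\xi_1,\dots,\xi_d):M\to\R^d$.

\begin{proof}[Proof of Lemma \ref{points}]
Condition \eqref{cond} holds if and only if the convex cone generated by the vectors $\xi(p_\ell)$ is $\R^d$. Indeed, under \eqref{cond}, adding a large multiple of $a^0$ makes the coefficients of any linear combination positive. Conversely, writing $-\sum_\ell\xi(p_\ell)$ as a nonnegative combination produces $a^0$. Any convex cone other than $\R^d$ lies in a closed half space. So, as in Sandier's argument in \cite[\S6]{AP2}, \eqref{cond} is equivalent to
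\[
\min_{|\nu|=1}\ \max_\ell\ \nu\cdot\xi(p_\ell)>0 .
\]
This condition is open, and it persists when points are added. It remains to satisfy it with $d+1$ distinct points.

For $\nu\neq0$, the function $\nu\cdot\xi$ is nonzero and has mean $0$, so it takes positive values. Hence the convex cone generated by $\xi(M)$ is $\R^d$. Expressing the coordinate vectors and their negatives in this cone, we find a finite set $Z\subset M$ such that $\xi(Z)$ already generates it.

The zero set of $\nu\cdot\xi$ has empty interior. Otherwise the holomorphic vector field $\del^\#(\nu\cdot\xi)$ would vanish identically, and $\nu\cdot\xi$ would be constant. We can therefore choose $q\in M$ such that $\xi(q)$ lies in none of the finitely many proper subspaces of $\R^d$ spanned by subsets of $\xi(Z)$. By Carath\'eodory's theorem for cones,
\[
-\xi(q)=\sum_{\ell=1}^ja_\ell\,\xi(p_\ell),
\]
where $p_\ell\in Z$, $a_\ell>0$, and the vectors $\xi(p_\ell)$ are linearly independent. The choice of $q$ forces $j=d$, and linear independence shows that $p_1,\dots,p_d,q$ are distinct. These $d+1$ points satisfy \eqref{cond}.
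\end{proof}

\section{An example}

For $\mathbb P^n$ with the Fubini--Study metric, $\HH$ consists of the functions $[v]\mapsto v^*Hv/|v|^2$ with $H$ Hermitian, and those of mean $0$ correspond to $\operatorname{tr}H=0$. Thus $d+1=(n+1)^2$, to be compared with the bound $m_0\leq2n(n+1)$ of \cite[Lemma 1.3]{AP2}.

The points can be given explicitly. Choose $(n+1)^2$ vectors $v_\ell\in\C^{n+1}$ such that the matrices $v_\ell v_\ell^*$ form a basis of the Hermitian matrices, and let $S$ be the sum of these matrices. The vectors $w_\ell:=S^{-1/2}v_\ell$ have the same basis property and satisfy $\sum w_\ell w_\ell^*=\mathrm{Id}$. Hence the points $[w_\ell]$ satisfy \eqref{cond} with $a^0_\ell=|w_\ell|^2$.

\end{document}
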